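\documentclass[11pt,a4paper]{amsart}
\usepackage{amssymb}
\newtheorem{teo}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{lema}{Lemma}[section]
\numberwithin{equation}{section}
\def\ep{\varepsilon}
\def\a{\mathfrak a}
\def\R{\mathbb R}
\def\U{\mathcal U}
\def\N{\mathcal N}
\def\M{\mathcal M}
\def\one{\mathbf 1}

\begin{document}

\title[Nonlocal diffusion with absorption]{Asymptotic behavior for a nonlocal diffusion equation with absorption. Sharp conditions on the kernel}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Nonlocal diffusion, absorption, heavy tails, very singular solution.}
\subjclass[2020]{35K57, 35B40, 45K05}

\begin{abstract}
We consider nonnegative bounded solutions of $u_t=J*u-u-u^p$ in $\R^N$, $p>1$, where $J$ is any radial probability density with finite second moment. We determine exactly when all solutions behave for large times like solutions of the heat equation with absorption, with a uniformly small relative error in $L^\infty(\R^N)$. Let $\bar J(R)$ be the mass of $J$ outside $B_R$. The answer is: always if $p>2$, if and only if $\bar J(R)=o(R^{-2}/\log R)$ if $p=2$, and if and only if $\bar J(R)=O(R^{-2/(p-1)})$ if $p<2$. Nothing is assumed about the data at infinity. For $p<1+2/N$ and fast decaying data we also find the necessary and sufficient condition for convergence to the very singular solution. It can fail only if $p\le1+2/(N+2)$. The tail of the kernel may then act as an initial datum, with an amplitude that depends on the whole history of the solution.
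\end{abstract}

\maketitle

\section{Introduction}

The subject of this paper is the large time behavior of the solutions to
\begin{equation}\label{problem}
\begin{aligned}
&u_t=Lu-u^p,\qquad Lu=J*u-u,&&\mbox{in }\R^N\times(0,\infty),\\
&u(x,0)=u_0(x)&&\mbox{in }\R^N,
\end{aligned}
\end{equation}
with $p>1$ and $0\le u_0\in L^\infty(\R^N)$. Our only standing assumption on the kernel is
\begin{equation}\label{kernel}
J\ge0\mbox{ is radially symmetric},\qquad\int J=1,\qquad \a:=\frac1{2N}\int |z|^2J(z)\,dz<\infty.
\end{equation}
The equation describes a population whose members jump according to the law $J$ and die by competition at the rate $u^{p-1}$. Under parabolic scaling $L$ tends to $\a\Delta$. The basic question is therefore whether the solutions of \eqref{problem} end up behaving like those of
\begin{equation}\label{heat}
v_t=\a\Delta v-v^p.
\end{equation}
Throughout the paper we write
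$$
\gamma=\frac2{p-1},\qquad \bar u(t)=\big((p-1)t\big)^{-\frac1{p-1}},\qquad \bar J(R)=\int_{|z|>R}J(z)\,dz .
$$

\bigskip

The local problem is well understood through the work of Gmira and V\'eron \cite{GV}, Kamin and Peletier \cite{KP}, Kamin and Ughi \cite{KU} and Herraiz \cite{H}. Depending on $p$ and on the decay of the datum, the limit is a solution of the heat equation, the flat solution $\bar u$, or a nontrivial self-similar solution of \eqref{heat}. In particular, if $p<1+2/N$ and $|x|^\gamma u_0\to A\ge0$, the limit is a self-similar solution $U_A$, and $U_0$ is the very singular solution of Brezis, Peletier and Terman \cite{BPT}.

For the nonlocal equation, the linear theory was developed in \cite{ChChR,IR}, and Pazoto and Rossi \cite{PR} treated integrable data with $p>1+2/N$. Terra and Wolanski \cite{TW} considered data with $|x|^\alpha u_0\to A>0$, $0<\alpha\le N$, and $p>1+2/\alpha$, and then the case $p=1+2/\alpha$, $\alpha<N$, in \cite{TW2}. Salort, Terra and Wolanski \cite{STW} obtained the flat limit. Recently, Cort\'azar, Quir\'os and Wolanski \cite{CQW} proved convergence to $U_A$ when $p<1+2/N$, and left open two cases with $p=1+2/N$. In all these results the nonlocal equation reproduces the local one. The data are always integrable or have a prescribed behavior at infinity, and the kernels in \cite{TW,TW2,STW,CQW} are smooth and compactly supported.

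Less is known about kernels with tails. For the equation with a source $+u^p$, Alfaro \cite{A} showed that a finite second moment is enough to give the classical Fujita exponent. On the other hand, long jumps are known to affect the range of critical branching random walks, which are governed by equations of the type \eqref{problem}; see \cite{K,LS}. In that setting, with $N=1$ and $p\le2$, Hou, Ren and Song \cite{HRS} obtain the analogue of the convergence to $U_0$ by assuming a moment of order larger than $2p/(p-1)$. For the fractional Laplacian, Chen, V\'eron and Wang \cite{CVW} found that tails can turn the very singular solution into the flat one.

\bigskip

Our purpose is to settle the question for all kernels satisfying \eqref{kernel}, all $p>1$ and all bounded nonnegative data. Given a solution $u\not\equiv0$ of \eqref{problem} and $t_0>0$, let $v$ be the bounded solution of \eqref{heat} for $t>t_0$ with $v(\cdot,t_0)=u(\cdot,t_0)$, and put
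\begin{equation}\label{d}
d(u,t_0)=\limsup_{t\to\infty}\frac{\|u(\cdot,t)-v(\cdot,t)\|_{L^\infty(\R^N)}}{\|v(\cdot,t)\|_{L^\infty(\R^N)}}.
\end{equation}
Restarting at a late time is the device used in \cite{PR,TW}. It takes care of the fact that the two equations absorb different amounts of mass at the beginning. We prove in Theorem \ref{teo-main} that \emph{$\sup_u d(u,t_0)\to0$ as $t_0\to\infty$ if and only if}
\begin{equation}\label{H}\tag{H}
\begin{cases}
\mbox{no further condition}&\mbox{if }p>2,\\
\bar J(R)=o\big(R^{-2}(\log R)^{-1}\big)&\mbox{if }p=2,\\
\bar J(R)=O(R^{-\gamma})&\mbox{if }1<p<2,
\end{cases}\qquad\mbox{as }R\to\infty.
\end{equation}
The error in \eqref{d} is relative and is measured in the whole space. So the statement is meaningful whatever the decay rate of $u$, and whether or not $u$ has a limit profile. Under \eqref{H} it reduces the nonlocal problem to the local one in every regime, including those left open in \cite{CQW}.

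Localized data tolerate heavier tails. Let $p<1+2/N$ and $|x|^\gamma u_0\to A\ge0$. We prove in Theorem \ref{teo-vss} that \emph{$u$ converges to $U_A$ if and only if}
\begin{equation}\label{V}\tag{V}
\begin{cases}
\mbox{no further condition}&\mbox{if }p>1+\frac2{N+2},\\
\bar J(R)=o\big(R^{-2}(\log R)^{-1}\big)&\mbox{if }p=1+\frac2{N+2},\\
\bar J(R)=o(R^{N-\gamma})&\mbox{if }1<p<1+\frac2{N+2}.
\end{cases}
\end{equation}
We also identify the limit when \eqref{V} fails and $|x|^\gamma J$ has a limit at infinity. For instance, let $J\sim B|x|^{-N-\beta}$ with $\beta>2$, and let $u_0$ have compact support. The limit is $U_0$ if $1+\frac2{N+\beta}<p<1+\frac2N$, and $\bar u$ if $p<1+\frac2{N+\beta}$. At $p=1+\frac2{N+\beta}$ it is $U_{B\Lambda}$, where $\Lambda=\int_0^\infty\!\int u\,dx\,dt$. Thus, a kernel may have any prescribed number of finite moments and still change the limit profile.

\bigskip

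The reason for these thresholds is the following. Between the times $s$ and $t$, absorption may reduce the solution by a factor as small as $(s/t)^{\gamma/2}$. Whatever jumps into an empty region at time $s$ escapes this reduction. So the jumps longer than $\sqrt t$ have the relative weight $\bar J(\sqrt t)\int_{t_0}^t(t/s)^{\gamma/2}ds$, and \eqref{H} says precisely that this is small.

The difficulty in Theorem \ref{teo-main} is that errors are produced at infinitely many scales, while \eqref{kernel} gives no rate of convergence. For the short jumps we use the truncated variance as diffusivity, as is classical in the central limit theorem \cite{FKK}. This makes their errors summable. The errors due to long jumps need not be summable. We show that their total effect is nevertheless controlled by their \emph{supremum} over the scales. This is because, where absorption amplifies a long jump, the strict convexity of $u^p$ also damps the earlier errors.

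\bigskip

The paper is organized as follows. Section \ref{prelim} contains the linear estimates. In Section \ref{first} we derive the first properties of the solutions and the estimate of the long jumps. Section \ref{result} deals with general bounded data, and Section \ref{vss} with fast decaying data.

\section{Preliminary results and linear equations}\label{prelim}

We write $\|\cdot\|$ for the norm of $L^\infty(\R^N)$ and $\|\cdot\|_1$ for the $L^1$ or total variation norm. Also, $u(t)=u(\cdot,t)$, $\tau_hf=f(\cdot-h)$ and $p'=p/(p-1)$. Unless otherwise stated, $c$ and $C$ are positive constants that depend only on $N$, $p$ and $J$. By \eqref{kernel}, $R^2\bar J(R)\to0$ and $\int_0^\infty\bar J(\sqrt t)\,dt<\infty$.

Let $G_t$ be the heat kernel with diffusivity $\a$. We will often use that
\begin{equation}\label{gauss}
G_s\le (t/s)^{N/2}G_t\quad(s\le t),\qquad c_KG_{t/2}\le\tau_hG_t\le C_KG_{2t}\quad(|h|\le K\sqrt t).
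\end{equation}
The fundamental solution of $u_t=Lu$ is the probability measure
$$
S_t=e^{-t}\sum_{n\ge0}\frac{t^n}{n!}J^{*n}.
$$
It is symmetric and has second moment $2N\a t$. The following facts are of a known type: (1) is a coupling estimate (cf.\ \cite{SW}) and (3) is Prokhorov's local limit theorem. We include a proof since $J$ is merely integrable.

\begin{lema}\label{lema-S} For $t>0$ there holds that
\begin{enumerate}
\item $\|\tau_hS_t-S_t\|_1\le C(1+|h|)t^{-1/2}$;
\item $\|S_t*g\|\le C(1+t)^{-N/2}\|g\|_1+Ce^{-ct}\|g\|$;
\item $\|S_t-G_t\|_1\to0$ as $t\to\infty$.
\end{enumerate}
\end{lema}

\begin{proof}
We may assume $t\ge1$. The function $J*J$ lies above $\min(J,1)*\min(J,1)$, which is continuous and positive at the origin. Hence $J*J=\delta\psi+(1-\delta)\nu$, where $0<\delta<1$, $\nu$ is a probability measure and $\psi$ is a probability density with $\sqrt\psi\in C_0^\infty$. Group the factors of $J^{*n}$ in pairs and expand. The number of factors $\psi$ is binomial with parameters $\lfloor n/2\rfloor$ and $\delta$, where $n$ is Poisson with mean $t$. It is less than $ct$ with probability at most $Ce^{-ct}$. Thus,
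$$
S_t=\psi^{*m}*\nu_t+r_t,\qquad m=\lceil ct\rceil,\qquad \|\nu_t\|_1\le1,\qquad\|r_t\|_1\le Ce^{-ct}.
$$
By Fourier inversion $\|\psi^{*m}\|\le Cm^{-N/2}$, which gives (2). If $X_1,\dots,X_m$ are independent with density $\psi$, then
$$
\|\nabla\psi^{*m}\|_1\le \mathbb E\Big|\frac1m\sum_{i=1}^m\frac{\nabla\psi}{\psi}(X_i)\Big|\le Cm^{-1/2},
$$
because the summands are centered and square integrable. This gives (1).

By (1), $\|S_t-S_t*G_{\ep t}\|_1\le C(t^{-1/2}+\sqrt\ep)$. By the central limit theorem and Scheff\'e's lemma, $\|S_t*G_{\ep t}-G_{(1+\ep)t}\|_1\to0$. Letting $\ep\to0$ we get (3).
\end{proof}

If $0\le J'_t\le J$ and $q(x,t)$ is bounded, the equation $y_t=J'_t*y-y-qy$ has a positive evolution operator in $L^\infty$, which increases with $J'_t$ and decreases with $q$. This is seen by adding a constant to $q$ and iterating the variation of constants formula. In particular, the comparison principle holds for bounded sub and supersolutions of such equations, also when an absorption term and a given source are added.

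The next lemma says that these evolution operators almost commute with translations, uniformly in time.

\begin{lema}\label{lema-trans}
Let $t_0\ge1$ and $\theta>0$. Assume that, for $t\ge t_0$ and $h\in\R^N$,
$$
0\le q(t)\le \frac{C_0}t,\qquad \|\tau_hq(t)-q(t)\|\le \frac{C_0}t\Big(\frac{1+|h|}{\sqrt t}\Big)^\theta .
$$
Let $\U(t,s)$ be the evolution operator of $y_t=Ly-qy$. Then, for $g\ge0$ and $t_0\le s\le t$,
$$
D^{-1}\,\tau_h\,\U(t,s)g\le \U(t,s)\tau_hg\le D\,\tau_h\,\U(t,s)g,\qquad D=C\Big(1+\frac{|h|^2}s\Big)^{C_0},
$$
where $C$ depends only on $C_0$ and $\theta$.
\end{lema}

\begin{proof}
The operator $\tau_h\,\U(t,s)\tau_{-h}$ corresponds to the potential $\tau_hq$. So the inequalities hold with $D=\exp\int_s^\infty\|\tau_hq(r)-q(r)\|\,dr$. The first hypothesis bounds the integral over $(s,s+|h|^2)$ by $C_0\log(1+|h|^2/s)$. The second one bounds the remaining part by a constant.
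\end{proof}

\section{First properties of the solutions and estimate of the long jumps}\label{first}

Problem \eqref{problem} is an ordinary differential equation in $L^\infty(\R^N)$, and also in $L^1\cap L^\infty$, with a locally Lipschitz right hand side. By comparison it has a unique global solution, and $0\le u\le\min\{\|u_0\|,\bar u(t)\}$; see \cite[Section 3]{TW}.

\begin{prop}\label{prop-u}
Every solution of \eqref{problem} satisfies, for $0<s\le t$,
\begin{gather}
(s/t)^{\gamma/2}\,S_{t-s}*u(s)\le u(t)\le S_{t-s}*u(s),\label{u-lin}\\
\|\tau_hu(t)-u(t)\|\le C(1+|h|)\,t^{-1/2}\|u(t/2)\|.\label{u-lip}
\end{gather}
\end{prop}

\begin{proof}
The first line follows from $0\le u^{p-1}\le\gamma/(2t)$. For the second, write
$$
u(t)=S_{t/2}*u(t/2)-\int_{t/2}^tS_{t-r}*u^p(r)\,dr,
$$
and use Lemma \ref{lema-S}(1) together with $\|u^p(r)\|\le Ct^{-1}\|u(t/2)\|$.
\end{proof}

We need similar estimates for the local equation with a variable diffusivity. Let $a(t)$ be continuous with $\a/2\le a(t)\le\a$, and let $w$ be the bounded solution of
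\begin{equation}\label{eq-w}
w_t=a(t)\Delta w-w^p\quad(t>t_0),\qquad 0\le w(t_0)\le\bar u(t_0).
\end{equation}
We write $\Gamma_{t,s}=G_r$ with $r=\a^{-1}\int_s^ta$.

\begin{prop}\label{prop-w} There holds that $w\le\bar u$, and
\begin{enumerate}
\item $(s/t)^{\gamma/2}\,\Gamma_{t,s}*w(s)\le w(t)\le\Gamma_{t,s}*w(s)$ if $t_0\le s<t$;
\item $\|\nabla w(t)\|\le Ct^{-1/2}\|w(t/2)\|$ if $t\ge2t_0$, and $w(t/2)\le Cw(t)$ if $t\ge4t_0$;
\item if $0<\eta\le1$, $t\ge(1+\eta)t_0$ and $|z|\le\sqrt t$, then
$$
|D^2w(x+z,t)-D^2w(x,t)|\le C_\eta|z|^{1/2}t^{-5/4}\big(G_{6t}*w(t)\big)(x).
$$
\end{enumerate}
\end{prop}

\begin{proof}
Part (1) and the gradient bound are proved as in Proposition \ref{prop-u}. By (1) and \eqref{gauss},
$$
w(t/2)\le\Gamma_{t/2,t/4}*w(t/4)\le C\,\Gamma_{t,t/4}*w(t/4)\le Cw(t).
$$

For (3) we put $s=t/(1+\eta)$ and use the elementary bounds $|D^jG_r|\le Cr^{-j/2}G_{2r}$ and
$$
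|D^jG_r(x+z)-D^jG_r(x)|\le C|z|^{1/2}r^{-j/2-1/4}\big(G_{4r}(x+z)+G_{4r}(x)\big).
$$
For $s<r\le t$ we have $w^p(r)\le Ct^{-1}\Gamma_{r,s}*w(s)$. So the variation of constants formula gives
$$
|\nabla w(r)|+t\,|\nabla(w^p)(r)|\le C(r-s)^{-1/2}\,\Gamma_{r,s}^{*2}*w(s).
$$
Now,
$$
D^2w(t)=D^2\Gamma_{t,s}*w(s)-\int_s^t\nabla\Gamma_{t,r}*\nabla(w^p)(r)\,dr .
$$
Hence, with $F=\Gamma_{t,s}^{*4}*w(s)$, the left hand side of (3) is at most
$$
C|z|^{1/2}\Big[(t-s)^{-5/4}+\frac1t\int_s^t(t-r)^{-3/4}(r-s)^{-1/2}dr\Big]\big(F(x+z)+F(x)\big).
$$
The bracket is at most $C_\eta t^{-5/4}$. By (1), $F\le C\,\Gamma_{t,s}^{*3}*w(t)\le C_\eta G_{3t}*w(t)$, and we conclude by \eqref{gauss}.
\end{proof}

\bigskip

We come to the main estimate. Fix a solution $u$ of \eqref{problem} and times $1\le t_0\le T$. Put
\begin{equation}\label{def-q}
\chi=(p-1)\Big(u^{p-1}-\frac1{2t}\Big)_+,\qquad q=u^{p-1}+\chi .
\end{equation}
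The term $\chi$ is the additional damping that convexity will provide. There holds that
\begin{equation}\label{bounds-q}
0\le\chi\le\frac1t,\qquad 0\le q\le\frac{p'}t,\qquad q\le p'\chi+\frac1{2t}.
\end{equation}
By \eqref{u-lip}, $q$ satisfies the hypotheses of Lemma \ref{lema-trans} with $\theta=\min\{1,p-1\}$ and $C_0=C_0(N,p,J)$. Let $\U$ be the corresponding evolution operator. Since $u_t=Lu-qu+\chi u$,
\begin{equation}\label{duh}
u(t)=\U(t,s)u(s)+\int_s^t\U(t,r)(\chi u)(r)\,dr\ \ge\ \U(t,s)u(s).
\end{equation}

We measure a function $g\ge0$ given at time $s\in[t_0,T]$ by its effect at time $T$:
$$
\N_s(g)=\|G_T*\U(T,s)g\|,\qquad \M=\N_T(u(T))=\|G_T*u(T)\| .
$$
The functional $\N_s$ is monotone and sublinear. By \eqref{duh} and Lemma \ref{lema-trans}, for $s\le t\le T$ and every measure $\nu\ge0$,
\begin{equation}\label{N}
\begin{gathered}
\N_t(\U(t,s)g)=\N_s(g),\qquad\N_s(u(s))\le\M,\\
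\N_s(\nu*g)\le C\,\N_s(g)\int\Big(1+\frac{|h|^2}s\Big)^{C_0}d\nu(h).
\end{gathered}
\end{equation}

Let $J^>_t=J\one_{\{|z|>\sqrt t\}}$. The contribution of the long jumps is
$$
Z(t)=\int_{t_0}^t\U(t,s)\big(J_s^>*u(s)\big)\,ds .
$$
We estimate it in terms of
$$
\kappa(t)=\int_{t_0}^t\Big(\frac ts\Big)^{\gamma/2}ds,\qquad
\Theta(t_0)=\sup_{t\ge t_0}\kappa(t)\bar J(\sqrt t)+\int_{|z|>\sqrt{t_0}}|z|^2J(z)\,dz .
$$
Observe that $\kappa(t)$ is bounded by $Ct$, by $t\log t$ or by $Ct_0^{1-\gamma/2}t^{\gamma/2}$, according as $p>2$, $p=2$ or $p<2$. Hence, \eqref{H} implies that $\Theta(t_0)\to0$ as $t_0\to\infty$.

\begin{prop}\label{prop-Z}
For $t_0\le t\le T$ there holds that $\N_t(Z(t))\le C\,\Theta(t_0)\,\M$.
\end{prop}

\begin{proof}
Since $\U(T,t)Z(t)\le Z(T)$, it is enough to take $t=T$. We have
$$
Z(T)=\int_{|h|>\sqrt{t_0}}J(h)Z_h\,dh,\qquad Z_h=\int_{t_0}^{\min\{|h|^2,T\}}\U(T,s)\tau_hu(s)\,ds .
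$$
Let $Y(t)=\int_{t_0}^tS_{t-s}*u(s)\,ds$. By \eqref{u-lin}, $Y\le\kappa u$.

If $|h|^2\ge T$, then $Z_h\le\tau_hY(T)\le\kappa(T)\tau_hu(T)$. So these values of $h$ contribute at most $\kappa(T)\bar J(\sqrt T)\M$.

Let now $r=|h|^2\in(t_0,T)$. Since $\U(r,s)g\le S_{r-s}*g$ for $g\ge0$, Lemma \ref{lema-trans} gives
$$
Z_h\le\U(T,r)\tau_hY(r)\le C\tau_h\,\U(T,r)Y(r).
$$
The function $Y$ solves $Y_t=LY+u$, $Y(t_0)=0$. By the last inequality in \eqref{bounds-q},
$$
Y_t-LY+qY-\frac1{2t}Y\le u+p'\chi Y\le u+p'\kappa\chi u .
$$
Put $g_s=\U(T,s)(\chi u)(s)$. The variation of constants formula and \eqref{duh} yield
$$
\U(T,r)Y(r)\le2r\,u(T)+p'\int_{t_0}^r\Big(\frac rs\Big)^{1/2}\kappa(s)g_s\,ds,\qquad\int_{t_0}^Tg_s\,ds\le u(T).
$$
As $|h|\le\sqrt T$, we have $\tau_hG_T\le CG_{2T}$. Therefore, $\int_{t_0<|h|^2<T}J(h)\,G_T*Z_h\,dh$ is bounded by
$$
C\,G_{2T}*\Big[u(T)\int_{|h|>\sqrt{t_0}}|h|^2J(h)\,dh+\int_{t_0}^Tg_s\,\kappa(s)\int_{|h|>\sqrt s}\frac{|h|}{\sqrt s}J(h)\,dh\,ds\Big].
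$$
Finally, $\kappa(t)/t$ is nondecreasing, so that
$$
\kappa(s)\int_{|h|>\sqrt s}\frac{|h|}{\sqrt s}J(h)\,dh\le\sum_{j\ge0}2^{j+1}4^{-j}\kappa(4^js)\bar J(2^j\sqrt s)\le4\Theta(t_0).
$$
Thus the bracket is at most $C\Theta(t_0)u(T)$. Since $\|G_{2T}*u(T)\|\le\M$, the proof is complete.
\end{proof}

\section{Asymptotic behavior for general bounded data}\label{result}

We can now prove our main result. Recall the definition \eqref{d}.

\begin{teo}\label{teo-main}
Let $N\ge1$, $p>1$, and let $J$ satisfy \eqref{kernel}.
\begin{enumerate}
\item Assume \eqref{H}. For every $\ep>0$ there exists $t_*=t_*(\ep,N,p,J)$ such that
$$
d(u,t_0)\le\ep
$$
for every $t_0\ge t_*$ and every bounded nonnegative solution $u\not\equiv0$ of \eqref{problem}.
\item Assume that \eqref{H} fails. There exists $c_*=c_*(N,p,J)>0$ such that, for every $t_0>0$, the solution with $u_0=\delta\one_{\{x_1<0\}}$ satisfies
$$
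d(u,t_0)\ge c_*
$$
whenever $\delta>0$ is small enough.
\end{enumerate}
\end{teo}

\begin{proof}[Proof of (1)]
Let
$$
L^<_tg(x)=\int_{|z|\le\sqrt t}J(z)\big(g(x-z)-g(x)\big)\,dz,\qquad a(t)=\frac1{2N}\int_{|z|\le\sqrt t}|z|^2J(z)\,dz,
$$
so that $Lg=L^<_tg+J^>_t*g-\bar J(\sqrt t)g$. Take $t_0\ge1$ so large that $a(t_0)\ge\a/2$. Let $w$ solve \eqref{eq-w} with $w(t_0)=f:=u(t_0)$, and put $E=u-w$. We first estimate $E$, and compare $w$ with $v$ at the end.

Let $V=(u^p-w^p)/(u-w)$, with $V=pu^{p-1}$ where $u=w$. Then $V\ge u^{p-1}$. Where $|E|\le\ep_0\bar u$ we also have
$$
V\ge p(u-|E|)_+^{p-1}\ge pu^{p-1}-C\ep_0^\theta t^{-1}.
$$
We fix $\ep_0>0$ with $C\ep_0^\theta\le(p-1)/2$. By \eqref{def-q}, $V\ge q$ wherever $|E|\le\ep_0\bar u$.

In Steps 1 and 2 we take any $T\ge2t_0$ such that
\begin{equation}\label{boot}
\|E(t)\|\le\ep_0\bar u(t)\qquad\mbox{for }2t_0\le t<T .
\end{equation}
This is no restriction if $T=2t_0$. We let $0<\eta\le1$ and $t_1=(1+\eta)t_0$. The symbol $o(1)$ stands for quantities that tend to $0$ as $t_0\to\infty$ with $\eta$ fixed, uniformly in $u$ and $T$.

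Recall that $\int_0^\infty\bar J(\sqrt t)\,dt<\infty$ and $q\le p'/t$. Hence, on nonnegative functions, the evolution operator of $L^<_t$ is bounded by $C\U$ in the time interval $[t_0,2t_0]$. By \eqref{boot}, that of $L_t^<-V$ is bounded by $C\U$ in $[t_0,T]$.

\medskip
\noindent\emph{Step 1. The interval $[t_0,t_1]$.} We claim that
\begin{equation}\label{step1}
\N_{t_1}(|E(t_1)|)\le(C\eta+o(1))\M .
\end{equation}

We first show that $\N_{t_1}(f)\le C\M$. By Chebyshev's inequality, $S_{\eta t_0}$ gives mass at least $1/2$ to a ball $B$ of radius $C\sqrt{t_0}$ centered at the origin. By \eqref{duh}, \eqref{u-lin} and Lemma \ref{lema-trans},
$$
u(T)\ge c\,\U(T,t_1)(S_{\eta t_0}*f)\ge c\int_B\tau_h\,\U(T,t_1)f\,dS_{\eta t_0}(h).
$$
Thus $G_T*u(T)\ge c\,G_{T/2}*\U(T,t_1)f$ by \eqref{gauss}, and the bound follows.

Let $y_t=L^<_ty$, $y(t_0)=f$. Then $y(t_1)=P*f$ for a probability measure $P$. We have
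$$
(u-y)_t=L_t^<(u-y)+J_t^>*u-\big(\bar J(\sqrt t)+u^{p-1}\big)u ,
$$
and the last coefficient is at most $C/t$. So $|u(t_1)-P*f|\le CZ(t_1)+C\eta\,u(t_1)$. With $\Gamma=\Gamma_{t_1,t_0}$, Proposition \ref{prop-w}(1) gives $|w(t_1)-\Gamma*f|\le C\eta\,\Gamma*f$. Therefore,
\begin{equation}\label{E1}
|E(t_1)|\le CZ(t_1)+C\eta\big(u(t_1)+\Gamma*f\big)+|P-\Gamma|*f .
\end{equation}
Now, $\|P-S_{\eta t_0}\|_1\le2t_0\bar J(\sqrt{t_0})$ and $a(t)\to\a$. Hence $\|P-\Gamma\|_1=o(1)$ by Lemma \ref{lema-S}(3). Moreover,
$$
\int e^{\pm h_i/\sqrt{t_0}}dP(h)=\exp\int_{t_0}^{t_1}\!\!\int_{|z|\le\sqrt s}\Big(\cosh\frac{z_i}{\sqrt{t_0}}-1\Big)J(z)\,dz\,ds\le C,
$$
and $\Gamma$ satisfies a similar bound. By the Cauchy--Schwarz inequality,
$$
\int(1+|h|^2/t_1)^{C_0}d|P-\Gamma|(h)=o(1).
$$
Applying $\N_{t_1}$ to \eqref{E1}, and using \eqref{N} and Proposition \ref{prop-Z}, we get \eqref{step1}.

\medskip
\noindent\emph{Step 2. The interval $[t_1,T]$.} Here
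$$
E_t=L_t^<E-VE+J_t^>*u-\bar J(\sqrt t)u+\mathcal R,\qquad\mathcal R=L_t^<w-a(t)\Delta w .
$$
By Taylor's formula, the radial symmetry of $J$ and Proposition \ref{prop-w}(3),
$$
|\mathcal R(t)|\le C_\eta\,\beta(t)\,G_{6t}*w(t),\qquad\beta(t)=t^{-5/4}\int_{|z|\le\sqrt t}|z|^{5/2}J(z)\,dz .
$$
The point is that $\int_0^\infty\beta=4\int|z|^2J<\infty$. By the variation of constants formula,
$$
|E(t)|\le C\,\U(t,t_1)|E(t_1)|+CZ(t)+C\int_{t_1}^t\U(t,s)\big(\bar J(\sqrt s)u(s)+|\mathcal R(s)|\big)\,ds .
$$
Let $X=\sup_{t_1\le t\le T}\N_t(|E(t)|)$, which is finite. Since $w\le u+|E|$, \eqref{N} gives $\N_s(|\mathcal R(s)|)\le C_\eta\beta(s)(\M+X)$. Hence, by \eqref{step1} and Proposition \ref{prop-Z},
$$
X\le(C\eta+o(1))\M+o(1)X .
$$
In particular, for large $t_0$,
\begin{equation}\label{step2}
\big\|G_T*|E(T)|\big\|\le(C\eta+o(1))\|u(T)\| .
\end{equation}

\medskip
\noindent\emph{Step 3. Uniform estimate.} Let $0<\lambda<1$. We compare $E(x,T)$ with its average on $B_{\lambda\sqrt T}(x)$. By \eqref{u-lip} and Proposition \ref{prop-w}(2),
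$$
\|E(T)\|\le C\lambda^{-N}\big\|G_T*|E(T)|\big\|+C(\lambda+T^{-1/2})\big(\|u(T/2)\|+\|w(T/2)\|\big).
$$
Given $\ep>0$, we choose $\lambda$ small, then $\eta$ small, and then $t_0$ large. By \eqref{step2},
\begin{equation}\label{step3}
\|E(T)\|\le\ep\big(\|u(T/2)\|+\|w(T/2)\|\big)
\end{equation}
whenever \eqref{boot} holds. If $\ep$ is small, the right hand side is at most $\frac12\ep_0\bar u(T)$. Since $\|E(t)\|$ is continuous for $t>t_0$, it follows that \eqref{boot} and \eqref{step3} hold for every $T\ge2t_0$.

Put $\rho(t)=\|E(t)\|/\|w(t)\|$. This function is locally bounded, as $f\not\equiv0$. By \eqref{step3} and Proposition \ref{prop-w}(2), $\rho(T)\le C\ep(2+\rho(T/2))$ for $T\ge4t_0$. Iterating, we obtain for small $\ep$
\begin{equation}\label{rho}
\limsup_{t\to\infty}\rho(t)\le C\ep .
\end{equation}

\medskip
\noindent\emph{Step 4. Comparison of $w$ and $v$.} Let $\sigma(t)=t_0+\a^{-1}\int_{t_0}^ta$. The function $\tilde v(t)=v(\sigma(t))$ solves $\tilde v_t=a(t)\Delta\tilde v-(a(t)/\a)\tilde v^p$. By comparison,
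$$
\big(a(t_0)/\a\big)^{\frac1{p-1}}\,\tilde v\le w\le\tilde v .
$$
Moreover, $\sigma(t)\le t$ and $\sigma(t)/t\to1$. Parts (1) and (2) of Proposition \ref{prop-w}, applied to $v$, give for large $t$
$$
\|\tilde v(t)-v(t)\|\le C\big(1-\sigma(t)/t\big)^{1/2}\|v(t)\|.
$$
Together with \eqref{rho}, this shows that $d(u,t_0)\le C\ep$ if $t_0$ is large, uniformly in $u$.
\end{proof}

\begin{proof}[Proof of (2)]
Now $p\le2$. Let $\Phi(R)=\int_{z_1>R}J$. Since $\Phi(R)\le\bar J(R)\le2N\Phi(R/\sqrt N)$, condition \eqref{H} fails for $\Phi$ as well. Let $y'=-y^p$, $y(0)=\delta$, and put
$$
I(t)=\int_0^ty,\qquad\Psi(R)=\max_{0\le r\le R}r^\gamma\Phi(r).
$$
We claim that, if $t_0<t\le R^2$ and $R/2<x_1<R$,
\begin{align}
u(x,t)&\ge c\min\{\Phi(R)I(t),\,t^{-\gamma/2}\},\label{low}\\
v(x,t)&\le CR^{-\gamma}e^{-R/(6\sqrt t)}+C(t_0)\,\delta R^{-\gamma}\Psi(R),\label{up}
\end{align}
with constants independent of $\delta$, and with $c$ and $C$ independent of $t_0$.

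Let $j=J\one_{\{z_1>R\}}$ and $L'g=Lg-j*g$. Let $S'_s\le S_s$ be the fundamental solution for $L'$, and put $\psi(s)=S'_s*\one_{\{x_1<R\}}\le1$. The function $y(s)S_s*\one_{\{x_1<0\}}$ is a subsolution of \eqref{problem}. Hence $j*u(s)\ge\Phi(R)y(s)\psi(s)$. Fix $t$, put $\varphi=\min\{\Phi(R),t^{-\gamma/2}/I(t)\}$, and let
$$
\vartheta'=-\vartheta^p+\varphi y,\qquad\vartheta(0)=0 .
$$
As $u_t=L'u-u^p+j*u$, comparison gives $u\ge\vartheta\psi$. On $[0,t]$ we have $\vartheta\le\varphi I(t)\le t^{-\gamma/2}$, that is, $\vartheta^{p-1}\le1/t$. So $\vartheta(t)\ge e^{-1}\varphi I(t)$. Finally, keeping only the jumps with $|z|\le R$, we see that $S'_t$ is at least $e^{-t\bar J(R)}$ times a symmetric probability measure. Thus $\psi(x,t)\ge\frac12e^{-t\bar J(R)}\ge c$ if $x_1<R$. This proves \eqref{low}.

For \eqref{up}, note that $u(t_0)\le\delta\one_{\{x_1<R/4\}}+\delta\, S_{t_0}(\{h_1>R/4\})$ and
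$$
S_{t_0}(\{h_1>R/4\})\le e^{-t_0}\sum_{n\ge1}\frac{t_0^n}{n!}\,n\,\Phi\Big(\frac R{4n}\Big)\le C(t_0)R^{-\gamma}\Psi(R).
$$
So $v\le v_1+C(t_0)\delta R^{-\gamma}\Psi(R)$, where $v_1$ solves \eqref{heat} with $v_1(t_0)=\delta\one_{\{x_1<R/4\}}$. In $\{x_1>R/4\}$, $v_1$ lies below the stationary solution $C(x_1-R/4)^{-\gamma}$. In $\{x_1>R/3\}$, for $t_0\le s\le t$, it therefore lies below the caloric function
$$
CR^{-\gamma}\exp\Big(\frac{\a s}t-\frac{x_1-R/3}{\sqrt t}\Big).
$$
This proves \eqref{up}.

Let $p<2$. There exist $R_n\to\infty$ with $\Psi(R_n)=R_n^\gamma\Phi(R_n)\to\infty$. Also, $I(\infty)=\delta^{2-p}/(2-p)$. Define $t_n$ by $t_n^{-\gamma/2}=\Phi(R_n)I(\infty)$. Then $t_n\to\infty$ and $R_n^2/t_n\to\infty$. By \eqref{low} and \eqref{up},
$$
\liminf_{n\to\infty}t_n^{\gamma/2}\|u(t_n)-v(t_n)\|\ge c-C(t_0)\delta^{p-1}.
$$

Let $p=2$. Then $\Psi$ is bounded and $I(t)=\log(1+\delta t)$. There exist $\ell\in(0,1]$ and $R_n\to\infty$ with $\Phi(R_n)R_n^2\log R_n\ge\ell$. Taking $t_n=R_n^2/K^2$ with $K\ge1$, we get
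$$
\liminf_{n\to\infty}t_n\|u(t_n)-v(t_n)\|\ge K^{-2}\big(c\,\ell-Ce^{-K/6}-C(t_0)\delta\big).
$$
We fix $K$ so that $Ce^{-K/6}\le c\,\ell/2$.

In both cases the lower bound exceeds a positive constant independent of $t_0$ when $\delta$ is small. Since $\|v(t)\|\le\bar u(t)$, the theorem is proved.
\end{proof}

\section{Asymptotic behavior for fast decaying data}\label{vss}

In this section $1<p<1+2/N$, that is, $b:=\gamma-N>0$. We use the following theorem of Marcus and V\'eron \cite{MV}.

\medskip

\emph{Every positive classical solution $U$ of \eqref{heat} in $\R^N\times(0,\infty)$ has an initial trace $(\mathcal S,\mu)$. Here $\mathcal S$ is a closed set such that $\int_OU(t)\to\infty$ as $t\to0$ for every open set $O$ that meets $\mathcal S$, and $\mu$ is a nonnegative Radon measure on $\R^N\setminus\mathcal S$ such that $\int U(t)\phi\to\int\phi\,d\mu$ for every $\phi\in C_c(\R^N\setminus\mathcal S)$. If $1<p<1+2/N$, every pair $(\mathcal S,\mu)\neq(\emptyset,0)$ is the trace of exactly one solution.}

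\medskip

For $A\ge0$, $U_A$ is the solution with trace $(\{0\},A|x|^{-\gamma}dx)$. It is self-similar by uniqueness. The solution with $\mathcal S=\R^N$ is $\bar u$. We say that \emph{$u$ converges to $U$} if
$$
t^{\frac1{p-1}}\|u(x,t)-U(x,t)\|_{L^\infty(|x|\le K\sqrt t)}\to0\quad\mbox{as }t\to\infty\quad\forall K>0 .
$$

\begin{teo}\label{teo-vss}
Let $J$ satisfy \eqref{kernel} and $1<p<1+2/N$. Let $0\le u_0\in L^\infty$, $u_0\not\equiv0$, be such that $|x|^\gamma u_0(x)\to A\in[0,\infty)$ as $|x|\to\infty$. Let $u$ be the solution to \eqref{problem}.
\begin{enumerate}
\item $u$ converges to $U_A$ if and only if \eqref{V} holds.
\item If $|x|^\gamma J(x)\to B\in(0,\infty)$, then $\Lambda=\int_0^\infty\!\int u\,dx\,dt$ is finite and $u$ converges to $U_{A+B\Lambda}$.
\item If $|x|^\gamma J(x)\to\infty$, then $u$ converges to $\bar u$.
\end{enumerate}
\end{teo}

\begin{proof}
Constants may now depend on $u_0$. Let $\varrho(R)$ be $R^2$, $R^2\log R$ or $R^b$, according as $b<2$, $b=2$ or $b>2$. Then \eqref{V} reads $\varrho(R)\bar J(R)\to0$. For $R\ge2$, $\varrho(R)$ is comparable to $R^b\int_0^{R^2}(1+s)^{-b/2}ds$. In cases (2) and (3), \eqref{kernel} forces $b>2$.

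\medskip
\noindent\emph{Step 1. Compactness.} As in \cite{KP,TW2,CQW}, let $u^k(x,t)=k^\gamma u(kx,k^2t)\le\bar u(t)$. By the variation of constants formula and Lemma \ref{lema-S}(3), for every $s>0$,
$$
u^k(t)-G_{t-s}*u^k(s)+\int_s^tG_{t-r}*(u^k)^p(r)\,dr\to0\qquad(k\to\infty),
$$
uniformly in $x$ and locally uniformly in $t>s$. The last two terms are locally equicontinuous. So every sequence $k\to\infty$ has a subsequence along which $u^k$ converges locally uniformly to a solution $U$ of \eqref{heat}. Convergence of $u$ to a self-similar solution is equivalent to all such limits $U$ being equal to it. It remains to find the trace $(\mathcal S,\mu)$ of $U$.

\medskip
\noindent\emph{Step 2. The origin is singular.} By Lemma \ref{lema-S}(2), $\|S_t*u_0\|\le C_1(1+t)^{-N/2}$. So $\vartheta(t)S_t*u_0$ is a subsolution if
$$
\vartheta'=-C_1^{p-1}(1+t)^{-N(p-1)/2}\vartheta^p,\qquad\vartheta(0)=1.
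$$
Solving this equation we get
\begin{equation}\label{sub}
u(t)\ge c(1+t)^{-b/2}S_t*u_0 .
\end{equation}
Thus $U(t)\ge ct^{-b/2}G_t$. In particular, $U>0$ and $0\in\mathcal S$.

\medskip
\noindent\emph{Step 3. The mass.} We use test functions of the kind introduced in \cite{BP}. Let $m=\gamma+2=2p'$. Let $\zeta\ge0$ be smooth and bounded, with $\nabla\zeta$ compactly supported. Put $\phi=\zeta^m$, $\zeta_R=\zeta(\cdot/R)$, $\phi_R=\zeta_R^m$, and
$$
\omega(R)=\int\min\{1,|z|/R\}^mJ(z)\,dz=m\int_0^1s^{m-1}\bar J(sR)\,ds .
$$
We have $|D^2\phi|\le C\zeta^{m-2}$ and $\zeta(x+z)^{m-2}\le C(\zeta(x)^{m-2}+|z|^{m-2})$. Using Taylor's formula for the jumps with $|z|\le R$, we find
$$
L\phi_R\le CR^{-2}\zeta_R^{m-2}\one_{B_{CR}}+C\omega(R),
$$
where $C$ depends on $\zeta$. Since $(m-2)p=m$, Young's inequality gives
\begin{equation}\label{young}
uL\phi_R-u^p\phi_R\le CR^{-m}\one_{B_{CR}}+C\omega(R)u .
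\end{equation}
The integral of the left hand side is $\frac d{dt}\int u\phi_R$. Hence, with $\Lambda(t)=\int_0^t\int u$,
\begin{equation}\label{test}
\int u(t)\phi_R\le\int u_0\phi_R+CtR^{-b-2}+C\omega(R)\Lambda(t).
\end{equation}
Take $\zeta=0$ in $B_{1/2}$, $\zeta=1$ outside $B_1$, and $R=\sqrt t\ge1$. Using $u\le\bar u$ in $B_R$, we obtain
$$
\Lambda'(t)\le Ct^{-b/2}+C\omega(\sqrt t)\Lambda(t).
$$
As $m>2$, there holds that $\int_0^\infty\omega(\sqrt t)\,dt=C\int|z|^2J<\infty$. By Gronwall's lemma,
\begin{equation}\label{mass}
\Lambda(t)\le C\int_0^t(1+s)^{-b/2}ds .
\end{equation}
So $k^b\Lambda(k^2)\le C\varrho(k)$, and $\Lambda=\Lambda(\infty)$ is finite if $b>2$.

\medskip
\noindent\emph{Step 4. Upper bound for the trace.} Now let $0\le\zeta\in C_0^\infty(\R^N\setminus\{0\})$ and $t\le1$. Note that $\int u^k(t)\phi=k^b\int u(k^2t)\phi_k$.

Assume \eqref{V}, and fix $m'$ with $\max\{b,2\}<m'<m$. We have $\varrho(k)\le Cs^{-m'}\varrho(sk)$ if $2/k\le s\le1$, and $\varrho(k)k^{-m}\to0$. So $\varrho(k)\omega(k)\to0$ by dominated convergence. By \eqref{test} and \eqref{mass},
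\begin{equation}\label{trace-up}
\int U(t)\phi\le A'\int|x|^{-\gamma}\phi+Ct,
\end{equation}
with $A'=A$.

In case (2) we have $k^b\omega(k)\le C$. On each fixed ball $B_K$, $\phi_k$ vanishes for large $k$ and $k^bL\phi_k\to B\int|x|^{-\gamma}\phi$ uniformly. We use this in $B_K$, and \eqref{young} outside $B_K$. This gives \eqref{trace-up} with $A'=A+B\Lambda$ and the additional term $C\int_0^\infty\int_{|x|>K}u$, which vanishes as $K\to\infty$.

In both situations, $\mathcal S=\{0\}$ and $\mu\le A'|x|^{-\gamma}dx$.

\medskip
\noindent\emph{Step 5. Lower bound for the trace.} Let $g(s)=u(s)\one_{\{|x|\le K\sqrt{1+s}\}}$ and $\Lambda_K(t)=\int_0^t\|g(s)\|_1ds$. If $K$ is large, then \eqref{sub}, Chebyshev's inequality and the upper bounds for $u$ give
$$
\|g(s)\|\le C(1+s)^{-\gamma/2},\qquad c(1+s)^{-b/2}\le\|g(s)\|_1\le C(1+s)^{-b/2}.
$$
Let $0<r<1$. Let $0\le j_k\le J$ be supported in $\{rk\le|z|\le k/r\}$, and assume that the measures
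$$
\nu_k=k^\gamma\Lambda_K(k)\,j_k(kx)\,dx
$$
converge weakly to a finite measure $\nu$ along our subsequence. We claim that
\begin{equation}\label{trace-low}
\liminf_{t\to0}\int U(t)\phi\ge A\int_{|x|>r}|x|^{-\gamma}\phi+\int\phi\,d\nu\qquad\mbox{for }0\le\phi\in C_c(\R^N).
\end{equation}

Let $S'_t\le S_t$ be the fundamental solution for $L'=L-j_k*{}$, and put
$$
y(t)=S'_t*\big(u_0\one_{\{|x|>rk\}}\big)+\int_0^{\min\{t,k\}}S'_{t-s}*j_k*g(s)\,ds .
$$
For $s\le t$ we have $\|S_{t-s}*g(s)\|\le C(1+s)^{-b/2}(1+t)^{-N/2}$. This is immediate if $t\le2s$, and follows from Lemma \ref{lema-S}(2) otherwise. Since $k^b\Lambda_K(k)\|j_k\|_1=\|\nu_k\|_1$ is bounded,
$$
\|y(t)\|\le Ck^{-\gamma}+Ck^{-b}(1+t)^{-N/2}.
$$
Let $\sigma=1-N(p-1)/2\in(0,1)$. Then $b(p-1)=2\sigma$, so that $\int_0^{k^2t}\|y\|^{p-1}\le Ct^\sigma$ for $t\le1$. As $u_t=L'u-u^p+j_k*u$ and $g\le u$, comparison gives
$$
u(t)\ge y(t)\exp\Big(-\int_0^t\|y(s)\|^{p-1}ds\Big).
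$$
We now rescale and let $k\to\infty$. For $s\le k^2$ we have $\|S_s-S'_s\|_1\le k^2\bar J(rk)\to0$. The source $g$ only acts for $s\le k=o(k^2)$ and $|x|\le K\sqrt{1+k}=o(k)$. Therefore,
$$
U(t)\ge e^{-Ct^\sigma}G_t*\big(A|x|^{-\gamma}\one_{\{|x|>r\}}+\nu\big)\qquad(0<t\le1),
$$
and \eqref{trace-low} follows.

\medskip
\noindent\emph{Step 6. Conclusion.} If \eqref{V} holds, we take $j_k=0$ and let $r\to0$. Together with Step 4 this gives $U=U_A$.

In case (2) we take $j_k=J\one_{\{rk\le|z|\le k/r\}}$. Then $\nu=B\Lambda_K(\infty)|x|^{-\gamma}dx$ on $\{r\le|x|\le1/r\}$. Letting $r\to0$ and $K\to\infty$, and using Step 4, we get $U=U_{A+B\Lambda}$.

In case (3) we may take $j_k=B'|z|^{-\gamma}\one_{\{rk\le|z|\le k/r\}}$ for any $B'>0$, once $k$ is large. So $\mathcal S=\R^N$ and $U=\bar u$.

Finally, assume that \eqref{V} fails, so that $b\ge2$. Since $\varrho(2R)\ge4\varrho(R)$, there is a sequence $k\to\infty$ with $\varrho(k)\int_{k<|z|\le2k}J\ge c$. Moreover, $k^b\Lambda_K(k)\ge c\varrho(k)$, because $b\ge2$. Hence we can choose $\lambda_k\in(0,1]$ so that, with $j_k=\lambda_kJ\one_{\{k<|z|\le2k\}}$, all the measures $\nu_k$ have the same positive mass. Along a subsequence, $u^k\to U$ and $\nu_k\to\nu\neq0$, with $\nu$ supported in $\{1\le|x|\le2\}$. By \eqref{trace-low} with $r=1/2$, the trace of $U$ is not that of $U_A$. Thus $u$ does not converge to $U_A$, and the theorem is proved.
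\end{proof}

\end{document}
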